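\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{lem}[subsubsection]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\ssec}{\subsection}
\newcommand{\sssec}{\subsubsection}
\newcommand{\on}{\operatorname}
\newcommand{\wh}{\widehat}
\newcommand{\et}{{\text{\rm \'et}}}
\newcommand{\dr}{{\on{dR}}}
\newcommand{\BA}{{\mathbb A}}
\newcommand{\BF}{{\mathbb F}}
\newcommand{\BH}{{\mathbb H}}
\newcommand{\BM}{{\mathbb M}}
\newcommand{\BV}{{\mathbb V}}
\newcommand{\CA}{{\mathcal A}}
\newcommand{\CF}{{\mathcal F}}
\newcommand{\CG}{{\mathcal G}}
\newcommand{\CM}{{\mathcal M}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\CP}{{\mathcal P}}
\newcommand{\CY}{{\mathcal Y}}
\newcommand{\CZ}{{\mathcal Z}}
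\newcommand{\bO}{{\mathbf O}}
\newcommand{\ul}{\underline}
\newcommand{\Spec}{\on{Spec}}
\newcommand{\QCoh}{\on{QCoh}}
\newcommand{\Rep}{\on{Rep}}
\newcommand{\Hom}{\on{Hom}}
\newcommand{\RHom}{\on{RHom}}
\newcommand{\Ext}{\on{Ext}}
\newcommand{\Sym}{\on{Sym}}
\newcommand{\Fam}{\on{Fam}}
\newcommand{\Univ}{\on{Univ}}
\newcommand{\nil}{\on{nil}}
\newcommand{\colim}{\operatorname*{colim}}

\begin{document}

\title{Universal D-modules are convergent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every universal D-module on smooth $n$-dimensional varieties comes from a representation of the automorphism group of the formal disc. This was asserted by Beilinson and Drinfeld and left as an open question by Cliff. In characteristic zero we prove the same statement for DG categories.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

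\ssec{Universal modules and formal geometry}

\sssec{}

Some sheaves are defined on all smooth varieties of a given dimension at once. Examples are the tangent sheaf, the sheaves of jets and of differential operators and, on curves, the D-module underlying the chiral algebra of a conformal vertex algebra \cite{FBZ}.

Beilinson and Drinfeld \cite[Sect. 2.9.9]{BD} turned this into a definition. A \emph{universal $\CO$-module} of dimension $n$ assigns a quasi-coherent sheaf on $X$ to each smooth family $X\to S$ of relative dimension $n$, compatibly with pullback along fiberwise \'etale maps of families. A \emph{universal D-module} is defined in the same way, using left modules over relative differential operators.

\sssec{}

The formal geometry of Gelfand and Kazhdan \cite{GK} is a source of such objects. Let $G$ be the group ind-scheme of automorphisms of the formal $n$-disc, and let $K\subset G$ be the stabilizer of the origin. Twisting a representation by the torsor of formal coordinates gives functors
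\begin{equation} \label{e:GK}
\Rep(K)\to \{\text{universal $\CO$-modules}\},\qquad \Rep(G)\to \{\text{universal D-modules}\}.
\end{equation}
It is asserted in \cite[Sect. 2.9.9]{BD}, with the proof left as an exercise, that all universal modules arise in this way.

\sssec{}

Cliff \cite{Cl} examined this assertion and isolated a difficulty. A universal module only sees those changes of coordinates that are given by \emph{algebraic} power series. These form dense subgroups
$$K^\et\subset K,\qquad G^\et\subset G,$$
and she showed that universal modules are the same as representations of these subgroups. She proved that the functors \eqref{e:GK} are fully faithful, and that their images consist of the representations that are locally finite over $K^\et$. The corresponding universal modules are called \emph{convergent}. See also \cite[Sect. 4]{JO}, where the assertion is discussed in a more restricted setting.

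Whether every universal module is convergent is left open in \cite[Sect. 1]{Cl}. Equivalently: does every representation of $G^\et$, of any dimension, extend to $G$?

\ssec{The results}

\sssec{}

The answer is affirmative. Moreover, the assumption of characteristic zero, made in \cite{BD} and \cite{Cl}, is unnecessary.

\begin{thm} \label{t:abelian}
Over any field, the restriction functors
$$\Rep(K)\to \Rep(K^\et)\quad\text{and}\quad \Rep(G)\to \Rep(G^\et)$$
are equivalences. Hence so are the functors \eqref{e:GK}, and every universal $\CO$-module or D-module is convergent.
\end{thm}

In positive characteristic, ``D-module'' refers to Grothendieck's full sheaf of differential operators.

\sssec{}

One can ask the same question for complexes, with the compatibilities understood up to coherent homotopy. Let $\Fam$ be the category of smooth families of relative dimension $n$ and fiberwise \'etale maps, and let $(X/S)_\dr$ be the relative de Rham prestack. Set
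$$\Univ^{\CO}:=\lim_{(X/S)\in \Fam^{\on{op}}}\QCoh(X),\qquad
\Univ^{\on{D}}:=\lim_{(X/S)\in \Fam^{\on{op}}}\QCoh((X/S)_\dr).$$
The limits are taken in DG categories. We impose no condition of convergence, finiteness or boundedness.

\begin{thm} \label{t:derived}
In characteristic zero, formal geometry defines equivalences of symmetric monoidal DG categories
$$\QCoh(BK)\simeq \Univ^{\CO},\qquad \QCoh(BG)\simeq \Univ^{\on{D}}.$$
\end{thm}

Beyond Theorem \ref{t:abelian}, this says that $G^\et$ and $G$ have the same cohomology in all degrees, with coefficients in any representation.

\sssec{}

We give two applications, both in characteristic zero. Every natural bundle whose fiber is a separated scheme of finite type has finite order (Theorem \ref{t:bundles}). This is an algebraic counterpart of theorems of Palais--Terng \cite{PT} and Epstein--Thurston \cite{ET}. Also, the algebra of universal de Rham cohomology classes is the relative Gelfand--Fuks cohomology (Corollary \ref{c:classes}).

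\ssec{The method}

\sssec{}

It is tempting to argue that every function on $K^\et$ is a polynomial in the Taylor coefficients. For functions of algebraic power series this fails, see Remark \ref{r:wild}. What is true is that \emph{linear} functionals on algebraic power series depend on finitely many coefficients, and that the corresponding higher Ext groups vanish.

The reason is Cauchy's formula, which expresses any series through the single family $1/(1-\lambda t)$. In complex analysis, testing a functional on this family is the classical idea behind the Fantappi\`e transform and K\"othe--Grothendieck duality \cite{Ko}. We turn the formula into a chain homotopy.

\sssec{}

To get from linear functionals to group cohomology, we separate the group into its de Rham prestack and its formal completion, in the spirit of van Est's theorem. Rescaling the coordinates contracts the de Rham part onto $GL_n$, and the Poincar\'e lemma for crystals then disposes of it. On the formal completion, the exponential map reduces functions to multilinear functionals.

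\ssec{Contents}

\sssec{}
In Section \ref{s:germs} we introduce the groups and describe universal objects in terms of them, in a form that also applies to complexes.

\sssec{}
In Section \ref{s:Cauchy} we compute the derived dual of the functor of algebraic power series. In Section \ref{s:abelian} we prove Theorem \ref{t:abelian}.

\sssec{}
In Section \ref{s:formal} we compare the formal completions of the spaces of algebraic and formal series. In Section \ref{s:derived} we prove Theorem \ref{t:derived}. Section \ref{s:appl} contains the applications.

\ssec{Conventions and notation}

\sssec{The ground field}

We fix a field $k$ and an integer $n\geq 1$. The characteristic is arbitrary in Sections \ref{s:germs}--\ref{s:abelian} and zero afterwards. A ring is an ordinary commutative $k$-algebra. To keep categories small, we bound the cardinality of rings by a fixed infinite cardinal that is at least $|k|$. The nilradical of $R$ is $\nil(R)$.

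\sssec{Prestacks}

A prestack is a functor from rings to $\infty$-groupoids. If $L$ is a group-valued functor, $BL$ is the prestack $R\mapsto B(L(R))$. We do not sheafify it, nor do we sheafify quotients.

A functor $\mathsf C$ from rings to $\infty$-categories is extended to prestacks by
$$\mathsf C(\CY):=\lim_{\Spec(R)\to \CY}\mathsf C(R).$$
The extension takes colimits to limits. When $\mathsf C(R)$ is the derived $\infty$-category of $R$-modules, we obtain $\QCoh(\CY)$. When $\mathsf C(R)$ is the abelian category of $R$-modules, with underived base change, $\mathsf C(BL)$ is $\Rep(L)$. An object of $\Rep(L)$ is a vector space $V$ with homomorphisms $L(R)\to \on{Aut}_R(V\otimes R)$, natural in $R$.

\sssec{De Rham prestacks} \label{sss:dR}

We use Simpson's de Rham prestack \cite{Si} in the form
$$\CY_\dr(R):=\colim_{I}\,\CY(R/I),$$
where $I$ runs through the nilpotent ideals of $R$. This operation commutes with finite products. If $\CY$ commutes with filtered colimits, then $\CY_\dr(R)=\CY(R_{\on{red}})$. We put $(X/S)_\dr:=X_\dr\times_{S_\dr}S$.

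For $X$ smooth over $S$, the abelian category of quasi-coherent sheaves on $(X/S)_\dr$ is that of relative left D-modules \cite{Gr}. In characteristic zero, for a smooth variety $X$, the category $\QCoh(X_\dr)$ is the derived category of left D-modules \cite[Sect. 5.5]{GR}. That classical test rings suffice here is shown in \cite[Sect. 2.2]{GR}.

\section{\'Etale germs} \label{s:germs}

In this section we reduce the study of universal objects to that of two groups. For quasi-coherent sheaves and D-modules this reduction is due to Cliff \cite{Cl}. We include a proof because we also need it for complexes and for schemes.

\ssec{Algebraic power series}

\sssec{} \label{sss:hensel}

Write $t=(t_1,\dots,t_n)$, and let $R\{t\}$ be the henselization of $R[t]$ along the ideal $(t)$. We use the following consequences of the general theory of henselian pairs \cite[More on Algebra]{St}.

\smallskip

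\noindent(i) The ring $R\{t\}$ is a filtered colimit of \'etale $R[t]$-algebras, and $R\{t\}/(t)^N=R[t]/(t)^N$. In particular, it is flat over $R[t]$. It is also the henselization along the radical of $(t)$. Elements with invertible constant term are invertible.

\smallskip

\noindent(ii) Henselization commutes with filtered colimits and with finite base change, in particular with quotients.

\smallskip

\noindent(iii) For two sets of variables, $(R\{s\})\{t\}=R\{s,t\}$.

\smallskip

\noindent(iv) The map $R\{t\}\to R[\![t]\!]$ is injective.

\smallskip

For (iii), note that the left-hand side is ind-\'etale over $R[s,t]$ and henselian along $(s,t)$, with quotient $R$. In (iv), the map is faithfully flat when $R$ is Noetherian. In general, an element $f$ of the kernel is defined over a finitely generated subalgebra $R_0\subset R$. Its coefficients vanish in $R_0$, so $f=0$.

\sssec{}

Put
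$$\BH(R):=R\{t\},\qquad \BF(R):=R[\![t]\!].$$
Let $\BV^\et\subset \BH^{\oplus n}$ and $\BV\subset \BF^{\oplus n}$ consist of the tuples without constant and linear terms. They are direct summands.

\ssec{The groups}

\sssec{}

The group $G(R)$ consists of the tuples $g\in R[\![t]\!]^n$ such that $g(0)$ is nilpotent and the Jacobian matrix at $0$ is invertible. The product is composition, $(gh)(t)=g(h(t))$. We define subgroups by
$$K(R)=\{g\mid g(0)=0\},\qquad K_N(R)=\{g\mid g\equiv t \bmod (t)^{N+1}\},\qquad U=K_1.$$
Thus $K=U\rtimes GL_n$. For $g,g'\in G(R)$,
\begin{equation} \label{e:cosets}
g\in g'K_N(R)\ \Longleftrightarrow\ g\equiv g' \bmod (t)^{N+1}.
\end{equation}

\sssec{}

Let $G^\et(R):=G(R)\cap R\{t\}^n$. By the universal property of henselization and the Jacobian criterion, this is the group of $R$-automorphisms of $\Spec(R\{t\})$ that fix the origin as an $R_{\on{red}}$-point. We define $K^\et$, $K_N^\et$ and $U^\et$ by intersecting with $G^\et$.

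The Taylor polynomials of positive degree of any $g\in G(R)$ lie in $G^\et(R)$. In particular, $K^\et/K^\et_N=K/K_N$ is the algebraic group of invertible $N$-jets.

\sssec{Rescaling} \label{sss:rescale}

For $N\geq 1$ and $g\in K_N(R)$, put
$$g_\lambda(t):=\lambda^{-1}g(\lambda t)\in K_N(R[\lambda]).$$
The map $g\mapsto g_\lambda$ is a homomorphism. We have $g_1=g$, and $g_0$ is the unit element.

If $g\in K_N^\et(R)$, then $g_\lambda\in K_N^\et(R[\lambda])$. Indeed, we can write $g=t+\sum_{|\alpha|=N+1}t^\alpha h_\alpha$ with $h_\alpha\in R\{t\}^n$, and then $g_\lambda=t+\lambda^N\sum t^\alpha h_\alpha(\lambda t)$.

\ssec{Universal objects}

\sssec{}

Since all the objects we consider satisfy Zariski descent, we may restrict to affine families. Thus an object of $\Fam$ is a smooth map $X\to S$ of affine schemes, of relative dimension $n$. A morphism from $X/S$ to $X'/S'$ is a commutative square such that $X\to X'\times_{S'}S$ is \'etale. Consider the prestacks
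$$\CM:=\colim_{(X/S)\in\Fam}X,\qquad \CM^\nabla:=\colim_{(X/S)\in \Fam}(X/S)_\dr.$$

\begin{prop} \label{p:germs}
There are monomorphisms $BK^\et\to \CM$ and $BG^\et\to \CM^\nabla$ which are surjective locally in the Zariski topology.
\end{prop}

\begin{proof}
We treat the second map. For the first, replace $R_{\on{red}}$ by $R$ throughout.

The space $\CM^\nabla(R)$ is the classifying space of the category of families $X/S$ equipped with a map $\Spec(R)\to S$ and a point $x\in X(R_{\on{red}})$ above it. Let $\mathsf P$ be the full subcategory where $\Spec(R)\to S$ is an isomorphism. Base change to $R$ is right adjoint to the inclusion of $\mathsf P$. So $\CM^\nabla(R)$ is the classifying space of $\mathsf P$.

Henselization along $x$ turns all morphisms of $\mathsf P$ into isomorphisms. It therefore maps $\mathsf P$ to the groupoid of \emph{germs}, by which we mean the pointed $R$-schemes isomorphic to such henselizations. We claim that this functor is an equivalence on classifying spaces.

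By Quillen's Theorem A, it is enough to show, for each germ $\Spec(A)$, that the category $\mathsf P_A$ of objects of $\mathsf P$ with henselization identified with $\Spec(A)$ is cofiltered. Write $A$ as a filtered colimit of the rings $A_i$ of \'etale neighborhoods in one such object. Given a finite diagram in $\mathsf P_A$, the maps from $\Spec(A)$ to its members factor compatibly through some $\Spec(A_i)$, by finite presentation. The resulting maps induce isomorphisms on relative differentials along the marked point. So they become \'etale after increasing $i$, and we have found a cone on the diagram.

The component of the germ $\Spec(R\{t\})$ is $B(G^\et(R))$. Any other germ is isomorphic to this one Zariski-locally on $\Spec(R)$, by a choice of \'etale coordinates vanishing at $x$.
\end{proof}

\begin{cor} \label{c:germs}
For a functor $\mathsf C$ from rings to $\infty$-categories that satisfies Zariski descent,
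$$\lim_{\Fam^{\on{op}}}\mathsf C(X)\simeq \mathsf C(BK^\et),\qquad
\lim_{\Fam^{\on{op}}}\mathsf C((X/S)_\dr)\simeq \mathsf C(BG^\et).$$
\end{cor}

\begin{proof}
After base change to an affine scheme, each map of Proposition \ref{p:germs} becomes the inclusion of a Zariski covering sieve.
\end{proof}

\sssec{}

The torsor of formal coordinates is induced from the torsor of \'etale coordinates. So, under these identifications, the functors of formal geometry are the restrictions along $K^\et\to K$ and $G^\et\to G$.

\section{Linear functionals on algebraic series} \label{s:Cauchy}

This section contains the basic computation of the paper. It is valid in any characteristic.

\ssec{Module-valued functors}

\sssec{}

An \emph{$\bO$-module} is a functor $\CF$ that assigns an $R$-module $\CF(R)$ to each ring $R$. We do not require compatibility with base change. These functors form an abelian category, with exactness and tensor products computed pointwise. The symbols $\RHom$ and $\Ext$ refer to its derived category.

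The functors $\BH$ and $\BV^\et$ are $\bO$-modules. A vector space $W$ gives the $\bO$-module $\ul W(R)=W\otimes R$. A set-valued functor $\CY$ gives the $\bO$-module $\bO[\CY]$, whose value on $R$ is free on symbols $[y]$, $y\in \CY(R)$. The modules $\bO[\Spec(A)]$ are projective generators.

\sssec{} \label{sss:j}

Let $j_A^*$ denote restriction to $A$-algebras. It has a left and a right adjoint, both exact:
$$(j_{A,!}\CG)(R)=\bigoplus_{A\to R}\CG(R),\qquad (j_{A,*}\CG)(R)=\CG(A\otimes R).$$
Since $j_{A,!}j_A^*\CF=\bO[\Spec(A)]\otimes \CF$, we obtain
\begin{equation} \label{e:parameters}
\RHom(\bO[\Spec(A)]\otimes \CF,\ul W)\simeq \RHom(\CF,\ul{W\otimes A}).
\end{equation}

\ssec{Cauchy's formula as a homotopy}

\sssec{}

Let $\delta$ be the vector space of finite linear combinations of Taylor coefficients, i.e., the continuous dual of $k[\![t]\!]$. We are going to prove:

\begin{thm} \label{t:Cauchy}
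For every vector space $W$, the natural map $W\otimes \delta\to \RHom(\BH,\ul W)$ is an isomorphism.
\end{thm}

In the proof we write $\BH_n$ for $\BH$ and argue by induction on $n$. The module $\BH_0=\bO[\Spec(k)]$ is projective, which settles the case $n=0$.

\sssec{Step 1}

Let $s$ be a new variable. For an $\bO$-module $\CF$, define a complex $\check C(\CF)$ of $\bO$-modules, in degrees $-1$ and $0$, by
$$\check C(\CF)(R):=\Big(\CF(R\{s\})\oplus \CF(R[s^{-1}])\longrightarrow \CF(R\{s\}[s^{-1}])\Big),
\qquad (a,b)\mapsto a+s^{-2}b.$$
Each term is exact in $\CF$, so $\check C$ acts on the derived category. There is a natural transformation
$$c_\CF:\CF\to \check C(\CF),\qquad f\mapsto s^{-1}f.$$

For $\CF=\ul W$ it is a quasi-isomorphism, because
$$R\{s\}[s^{-1}]=R\{s\}\oplus R\cdot s^{-1}\oplus s^{-2}R[s^{-1}].$$

\sssec{Step 2}

Write $t=(t',u)$, where $u=t_n$. Put $\CP:=\bO[\BA^1]\otimes \BH_{n-1}$, and define
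$$\kappa:\CP\to \BH_n,\qquad [\lambda]\otimes h\mapsto \frac{h(t')}{1-\lambda u}.$$
We claim that $c_{\BH_n}$ factors through $\check C(\kappa)$ up to homotopy.

For $f\in \BH_n(R)$, the series $f(t',s)$ lies in $\BH_{n-1}(R\{s\})$, by Sect. \ref{sss:hensel}(iii). So we can define
$$e:\BH_n\to \check C(\CP),\qquad f\mapsto [s^{-1}]\otimes s^{-1}f(t',s)\in \CP(R\{s\}[s^{-1}]).$$
The composition $\check C(\kappa)\circ e$ sends $f$ to $f(t',s)/(s-u)$. In $\BH_n(R\{s\}[s^{-1}])$ we have the identity
\begin{equation} \label{e:Cauchy}
\frac{f(t',s)}{s-u}-\frac{f(t',u)}{s}=
\frac{f(t',s)-f(t',u)}{s-u}+s^{-2}\cdot\frac{u\,f(t',u)}{1-s^{-1}u}.
\end{equation}

The first fraction on the right is a well-defined element of $\BH_n(R\{s\})=R\{s,t',u\}$. Indeed, $s-u$ is a non-zero-divisor in this ring, and the numerator vanishes modulo $s-u$. The second fraction lies in $\BH_n(R[s^{-1}])$. Both are $R$-linear in $f$ and natural in $R$. Together they form a homotopy between $\check C(\kappa)\circ e$ and $c_{\BH_n}$.

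\sssec{Step 3}

Let $\phi:\BH_n\to \ul W[i]$ be a morphism in the derived category. By Step 2,
$$c_{\ul W[i]}\circ \phi=\check C(\phi)\circ c_{\BH_n}=\check C(\phi\circ \kappa)\circ e.$$
By Step 1, it follows that $\phi$ is determined by $\phi\circ\kappa$. Using \eqref{e:parameters}, we get an injection
$$\Ext^i(\BH_n,\ul W)\hookrightarrow \Ext^i(\CP,\ul W)\simeq \Ext^i(\BH_{n-1},\ul{W[\lambda]}).$$

By induction, the left-hand side vanishes for $i>0$. For $i=0$, iteration gives an injection
$$\Hom(\BH_n,\ul W)\hookrightarrow W[\lambda_1,\dots,\lambda_n],\qquad
\phi\mapsto \phi\Big(\prod_j(1-\lambda_jt_j)^{-1}\Big).$$
The functional ``$w$ times the coefficient of $t^\alpha$'' goes to $w\lambda^\alpha$. Thus $W\otimes\delta$ already maps isomorphically onto the target, and Theorem \ref{t:Cauchy} follows.
\qed

\ssec{Multilinear functionals}

\sssec{}

The modules $\BH(R)$ are flat, so the tensor powers of $\BH$ agree with the derived ones. We obtain:

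\begin{cor} \label{c:multi}
For all $d\geq 0$, the map $W\otimes \delta^{\otimes d}\to \RHom(\BH^{\otimes d},\ul W)$ is an isomorphism.
\end{cor}

\begin{proof}
The pairing of $\delta$ with $\BH$ gives a map
$$\RHom(\CF,\ul{W\otimes \delta})\to \RHom(\CF\otimes \BH,\ul W).$$
For $\CF=\bO[\Spec(A)]$ it is an isomorphism, by \eqref{e:parameters} and Theorem \ref{t:Cauchy} applied to $W\otimes A$. Both sides take colimits in $\CF$ to limits, so it is an isomorphism for all $\CF$. Now use induction on $d$.
\end{proof}

\begin{rem} \label{r:wild}
There is no such statement for non-linear functions. Take $n=1$. Let $D_d(f)$ be the determinant formed by the first $(d+1)^2$ Taylor coefficients of the series $t^if^j$, $0\leq i,j\leq d$.

For a given $f\in R\{t\}$, we have $D_d(f)=0$ when $d\gg 0$. To see this, we may assume that $R$ is Noetherian. Over the residue field of an associated prime $\mathfrak p$, the series $f$ satisfies a polynomial equation, so the corank of the matrix tends to infinity with $d$. Hence $D_d(f)$ eventually lies in any given power of $\mathfrak pR_{\mathfrak p}$, and we conclude by primary decomposition.

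Thus $\sum_d D_d$ is a function on $\BH$. The $D_d$ are homogeneous of distinct degrees, and $D_d(t^{d+1})=\pm1$. So this function is not a polynomial in the Taylor coefficients.
\end{rem}

\section{Representations of the \'etale groups} \label{s:abelian}

In this section we prove Theorem \ref{t:abelian}. The main point is that representations of $K^\et$ are automatically continuous.

\ssec{Automatic continuity}

\sssec{}

For $V\in \Rep(K^\et)$, let $V_N\subset V$ be the subspace of vectors fixed by $K^\et_N(R)$ for all $R$. We claim:

\begin{prop} \label{p:continuity}
We have $V=\bigcup_N V_N$.
\end{prop}

\sssec{Proof in characteristic zero} \label{sss:char zero}

Let $R[\epsilon]$ denote the dual numbers over $R$. The kernel of $U^\et(R[\epsilon])\to U^\et(R)$ consists of the elements $t+\epsilon\xi$ with $\xi\in \BV^\et(R)$. Fix $v\in V$, and define $\phi(\xi)\in V\otimes R$ by
$$(t+\epsilon\xi)\cdot v=v+\epsilon\,\phi(\xi).$$
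Composition of such elements adds the $\xi$'s, and the substitution $\epsilon\mapsto a\epsilon$ multiplies $\xi$ by $a\in R$. So $\phi$ is a map of $\bO$-modules $\BV^\et\to \ul V$. By Theorem \ref{t:Cauchy}, there is $N\geq 1$, independent of $R$, such that $\phi(\xi)=0$ whenever $\xi\equiv 0\bmod (t)^{N+1}$.

Let $g\in K_N^\et(R)$. The element $g_\lambda^{-1}g_{\lambda+\epsilon}$ of $K_N^\et(R[\lambda][\epsilon])$ is trivial modulo $\epsilon$. It therefore has the form $t+\epsilon \xi$ with $\xi\equiv 0\bmod (t)^{N+1}$, and fixes $v$. In other words,
$$g_{\lambda+\epsilon}\cdot v=g_\lambda\cdot v.$$
So the polynomial $g_\lambda\cdot v\in V\otimes R[\lambda]$ has derivative zero, and is constant. Comparing $\lambda=1$ with $\lambda=0$ gives $g\cdot v=v$.
\qed

\ssec{Proof of Proposition \ref{p:continuity} in characteristic $p>0$}

A polynomial with derivative zero need no longer be constant, so we use distributions of all orders.

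\sssec{Step 1}

Write a point of $U$ as $t+\sum x_{i,\alpha}t^\alpha e_i$, where $|\alpha|\geq 2$ and $e_1,\dots,e_n$ is the standard basis. Give $x_{i,\alpha}$ the weight $|\alpha|-1$. Then $\CO(U)$ is a graded Hopf algebra with finite-dimensional components. Let $\CA=\bigoplus_w \CA_w$ be its graded dual algebra.

Let $g^{\on{un}}\in U(\CO(U))$ be the universal point. Modulo any power of $\lambda$, the series $g^{\on{un}}_\lambda$ is a polynomial in $t$, so it belongs to $U^\et$. Hence for $v\in V$ we can write
$$g^{\on{un}}_\lambda\cdot v=\sum_{w\geq 0}\lambda^w v_w\in (V\otimes \CO(U))[\![\lambda]\!].$$
Rescaling $\lambda$ has the same effect on $g^{\on{un}}_\lambda$ as rescaling the coordinates according to their weights. It follows that $v_w\in V\otimes \CO(U)_w$. Since $g\mapsto g_\lambda$ is a homomorphism, pairing $\CA_w$ with $v_w$ makes $V$ a left $\CA$-module.

For $g\in U^\et(R)$, reduction modulo the powers of $\lambda$ shows that
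\begin{equation} \label{e:expansion}
g_\lambda\cdot v=\sum_w\lambda^w v_w(g).
\end{equation}
The left-hand side is a polynomial. So, for each such $g$, we have $v_w(g)=0$ when $w\gg0$.

Fix $v$, and let $J\subset \CA$ be the left ideal spanned by the homogeneous elements that kill $v$. It suffices to show that $J$ has finite codimension. Indeed, in that case there is $N$ with $v_w=0$ for $w\geq N$. The coordinates of weight less than $N$ vanish on $K_N$, so \eqref{e:expansion} gives $v\in V_N$.

\sssec{Step 2}

Filter $\CA$ by order: an element has order at most $m$ if it kills the $(m+1)$-st power of the augmentation ideal of $\CO(U)$. The group law is additive to first order. Hence $\on{gr}\CA$ is the commutative divided power algebra on elements $\xi_{i,\alpha}$ dual to the $x_{i,\alpha}$. It is generated by the divided powers $\xi_{i,\alpha}^{[p^r]}$, $r\geq 0$, and each of these has $p$-th power zero. The subspace $\on{gr}J$ is an ideal, of the same codimension as $J$.

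Fix $i$ and a multi-index $\beta$ with $|\beta|=2$. Consider the element
$$g=t+\frac{a\,t^\beta}{\prod_j(1-z_jt_j)}\,e_i\ \in U^\et(k[a,z_1,\dots,z_n]).$$
Its non-zero coordinates are $x_{i,\alpha+\beta}=az^\alpha$. Evaluating a function at $g$ and taking the coefficient of $a^mz^\gamma$ defines $P_{m,\gamma}\in \CA_{m+|\gamma|}$. By Step 1, $P_{m,\gamma}\in J$ once $m+|\gamma|$ is large.

The element $P_{m,\gamma}$ has order at most $m$, and its symbol in degree $m$ is
$$\sum\ \prod_\alpha \xi_{i,\alpha+\beta}^{[m_\alpha]},$$
where the sum is over the collections $(m_\alpha)$ with $\sum m_\alpha=m$ and $\sum m_\alpha\alpha=\gamma$. Take $m=p^r$ and $\gamma=p^r\alpha_0$. One term is $\xi_{i,\alpha_0+\beta}^{[p^r]}$. Every other term is a product of at least two elements of smaller weight.

There are finitely many pairs $(i,\beta)$. We conclude that in $\on{gr}\CA/\on{gr}J$ every generator of sufficiently large weight is a polynomial in generators of smaller weight. This commutative algebra is thus generated by finitely many nilpotent elements, and is finite-dimensional.
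\qed

\ssec{Proof of Theorem \ref{t:abelian}}

\sssec{}

Let $L$ be $K$ or $G$, and let $V\in \Rep(L^\et)$. For $g\in L(R)$ and $v\in V_N$, choose $g'\in L^\et(R)$ with $g'\equiv g\bmod (t)^{N+1}$, and set
\begin{equation} \label{e:extension}
g\cdot v:=g'\cdot v.
\end{equation}
By \eqref{e:cosets}, this does not depend on $g'$ or $N$. By Proposition \ref{p:continuity}, it defines an $R$-linear endomorphism of $V\otimes R$, natural in $R$.

To see that this is an action, take $g,h\in L(R)$ and $v\in V_N$. Choose $h'\in L^\et(R)$ congruent to $h$ modulo $(t)^{N+1}$. Choose $M$ so large that $h'\cdot v\in V_M\otimes R$, and that the $(M+1)$-st power of the ideal $(h_1,\dots,h_n)$ lies in $(t)^{N+1}$. The second condition can be met because $h(0)$ is nilpotent. If $g'\in L^\et(R)$ is congruent to $g$ modulo $(t)^{M+1}$, then $g'h'\equiv gh\bmod (t)^{N+1}$. Hence
$$g\cdot(h\cdot v)=g'\cdot(h'\cdot v)=(gh)\cdot v.$$

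\sssec{}

Conversely, let $V$ be a representation of $L$. The orbit map of a vector under $K$ is an element of $V\otimes \CO(K)$, so it depends only on a finite jet. Thus every vector is fixed by some $K_N$, and the action of $L$ satisfies \eqref{e:extension}. Our construction is therefore inverse to restriction. The assertions about universal modules follow from Corollary \ref{c:germs}.
\qed

\section{Formal completions} \label{s:formal}

From now on $k$ has characteristic zero. We show that the difference between $\BH$ and $\BF$, observed in Remark \ref{r:wild}, disappears after completion at the origin.

\ssec{$\CO$-equivalences}

\sssec{}

For a prestack $\CY$ and a complex of vector spaces $W$, put
$$\Gamma(\CY,W):=\lim_{\Spec(R)\to \CY}W\otimes R,$$
with the limit taken in the derived sense. If $\CY$ is set-valued, this is $\RHom(\bO[\CY],\ul W)$.

We call a map $\CY_1\to \CY_2$ an \emph{$\CO$-equivalence} if it induces an isomorphism on $\Gamma(-,W)$ for every vector space $W$. The same then holds for complexes, since $W\otimes R$ is the product of its shifted cohomology groups.

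\begin{lem} \label{l:products}
The class of $\CO$-equivalences is closed under retracts, and under products with an arbitrary prestack. Hence it is closed under finite products.
\end{lem}

\begin{proof}
The assertion about retracts is clear. For products, use
$$\Gamma(\CZ\times \CY,W)\simeq \lim_{\Spec(A)\to \CZ}\Gamma(\CY,W\otimes A).\qedhere$$
\end{proof}

\ssec{Linearization}

\sssec{}

For an $R$-module $M$, consider the free $R$-module on the set $\nil(R)\cdot M$ and the map
$$\exp:R[\nil(R)\cdot M]\to \Sym_R(M),\qquad [m]\mapsto \sum_{d\geq 0}\frac{m^d}{d!}.$$
The sum is finite. Denote the cone of this map by $E(R,M)$. It is a functor of the pair $(R,M)$ and commutes with filtered colimits in $M$. For an $\bO$-module $\BM$, let $E(\BM)$ be the complex $R\mapsto E(R,\BM(R))$.

\begin{prop} \label{p:linearization}
Suppose that $\BM(R)$ is flat over $R$ for all $R$. Then $\RHom(E(\BM),\ul W)=0$ for every vector space $W$.
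\end{prop}

\begin{proof}
First let $B$ be a ring and $M$ a flat $B$-module. On the category of $B$-algebras, consider the complex
$$E_M:R\mapsto E(R,M\otimes_BR).$$
We claim that $\RHom(E_M,j_B^*\ul W)=0$. By Lazard's theorem, $M$ is a filtered colimit of finite free modules, so we may take $M=B^r$.

The functor $R\mapsto \nil(R)^r$ is the union of the schemes $\Spec(B[x_1,\dots,x_r]/(x)^N)$. So applying $\RHom(-,j_B^*\ul W)$ to the source of $\exp$ gives $(W\otimes B)[\![x_1,\dots,x_r]\!]$, in degree $0$. The target of $\exp$ is a direct sum, indexed by monomials, of copies of the projective module $R\mapsto R$. It gives the corresponding product of copies of $W\otimes B$. The map induced by $\exp$ is $(w_\alpha)\mapsto \sum w_\alpha x^\alpha/\alpha!$, which is an isomorphism. This proves the claim.

For general $\BM$, form the simplicial complex of $\bO$-modules
$$Q_q(R):=\bigoplus_{A_0\to\cdots\to A_q\to R}E(R,\BM(A_0)\otimes_{A_0}R).$$
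For fixed $R$, this is the bar construction for the homotopy colimit of
$$A\mapsto E(R,\BM(A)\otimes_AR)$$
over the category of rings mapping to $R$. That category has the final object $R$, so $Q_\bullet$ is a resolution of $E(\BM)$.

On the other hand, in the notation of Sect. \ref{sss:j},
$$Q_q=\bigoplus_{A_0\to\cdots\to A_q}j_{A_q,!}\big(E_{\BM(A_0)\otimes_{A_0}A_q}\big).$$
By adjunction and the claim, $\RHom(Q_q,\ul W)=0$ for every $q$. The proposition follows.
\end{proof}

\ssec{The comparison}

\sssec{}

Let $\wh\BH\subset \BH$ and $\wh\BF\subset \BF$ be the subfunctors of series that vanish modulo some nilpotent ideal of the coefficient ring. Define $\wh\BV{}^\et$, $\wh\BV$ and $\wh\BA{}^n$ in the same way.

\begin{thm} \label{t:formal}
The maps $\wh\BH\to \wh\BF$ and $\wh\BV{}^\et\to \wh\BV$ are $\CO$-equivalences.
\end{thm}

\begin{proof}
The functor $\wh\BF$ is the union of the affine schemes $\Spec(\Sym(\delta)/\Sym^{>N}(\delta))$. Hence
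\begin{equation} \label{e:formal functions}
\Gamma(\wh\BF,W)\simeq \prod_{d\geq 0}W\otimes \Sym^d(\delta),
\end{equation}
in degree $0$.

By Sect. \ref{sss:hensel}(ii), we have $\wh\BH(R)=\nil(R)\cdot\BH(R)$. Also, $\Sym^d(\BH)$ is a direct summand of $\BH^{\otimes d}$. So Proposition \ref{p:linearization} and Corollary \ref{c:multi} give
$$\Gamma(\wh\BH,W)\simeq \prod_{d\geq0}\RHom(\Sym^d(\BH),\ul W)\simeq \prod_{d\geq 0}W\otimes (\delta^{\otimes d})^{S_d}.$$
Here a sequence $(\phi_d)$ of symmetric multilinear functionals corresponds to the function
$$f\mapsto \sum_d\frac{\phi_d(f,\dots,f)}{d!}.$$
By polarization, the elements of \eqref{e:formal functions} have unique expressions of the same form. Thus restriction from $\wh\BF$ to $\wh\BH$ is an isomorphism.

The second map is a retract of the $n$-th power of the first, so Lemma \ref{l:products} applies.
\end{proof}

\section{Universal complexes} \label{s:derived}

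In this section we prove Theorem \ref{t:derived}. Let $L$ be $K$ or $G$. By Corollary \ref{c:germs}, we have to show that the symmetric monoidal functor
\begin{equation} \label{e:restriction}
\QCoh(BL)\to \QCoh(BL^\et)
\end{equation}
is an equivalence.

\ssec{Two criteria for full faithfulness}

\sssec{}

We will use $\CO$-equivalences through the following lemma.

\begin{lem} \label{l:ff}
Let $L_1\subset L_2$ be group-valued functors. The restriction $\QCoh(BL_2)\to \QCoh(BL_1)$ is fully faithful in each of the following cases:

\smallskip

\noindent{\em(a)} $L_1\to L_2$ is an $\CO$-equivalence;

\smallskip

\noindent{\em(b)} $L_2/L_1\to \Spec(k)$ is an $\CO$-equivalence.
\end{lem}

\begin{proof}
Take two objects of $\QCoh(BL_2)$, with underlying complexes of vector spaces $V$ and $W$.

(a) The complex of maps between them over $BL_i$ is the totalization of $\Hom_k(V,\Gamma(L_i^\bullet,W))$. By Lemma \ref{l:products}, restriction is an isomorphism on every term.

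(b) Write $BL_2$ as the colimit of the affine schemes $\Spec(R)$ mapping to it. The fiber of $BL_1$ over such a scheme is $\Spec(R)\times L_2/L_1$. So the map in question is a limit of the maps
$$\Hom_k(V,W\otimes R)\to \Hom_k(V,\Gamma(L_2/L_1,W\otimes R)),$$
and these are isomorphisms.
\end{proof}

\ssec{The de Rham part}

\sssec{}

We claim:

\begin{lem} \label{l:contractible}
The maps $U_\dr\to \Spec(k)$ and $(U^\et)_\dr\to \Spec(k)$ are $\CO$-equivalences.
\end{lem}

\begin{proof}
By the comparison of crystals with D-modules recalled in Sect. \ref{sss:dR}, $\Gamma(\BA^1_\dr,W)$ is the de Rham complex $W[\lambda]\to W[\lambda]\,d\lambda$. So $\BA^1_\dr\to \Spec(k)$ is an $\CO$-equivalence.

Let $\CZ$ be either of the two prestacks. By Lemma \ref{l:products}, the projection $\BA^1_\dr\times \CZ\to \CZ$ is an $\CO$-equivalence. Its sections at $\lambda=0$ and $\lambda=1$ therefore induce the same map on $\Gamma(-,W)$.

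The rescaling of Sect. \ref{sss:rescale} gives a map $\BA^1_\dr\times \CZ\to \CZ$ which is constant at $\lambda=0$ and is the identity at $\lambda=1$. So the maps $W\to \Gamma(\CZ,W)\to W$, given by the projection and the unit element, are mutually inverse.
\end{proof}

\sssec{}

Let $\wh L\subset L$ be the subgroup of elements that lie in $GL_n$ modulo some nilpotent ideal. Put $\wh L{}^\et:=\wh L\cap L^\et$.

\begin{prop} \label{p:square}
All four functors in the commutative diagram
$$
\CD
\QCoh(BL) @>>> \QCoh(BL^\et) \\
@VVV @VVV \\
\QCoh(B\wh L) @>>> \QCoh(B\wh L{}^\et)
\endCD
$$
are fully faithful.
\end{prop}

\begin{proof}
The constant term of an element of $G$ vanishes modulo a nilpotent ideal. So in both cases
$$L_\dr=K_\dr=U_\dr\rtimes (GL_n)_\dr.$$
The map $L(R)\to L_\dr(R)$ is surjective, since series lift along surjections of rings and invertibility can be tested modulo nilpotents. The subgroup $\wh L$ is the preimage of $(GL_n)_\dr$. Hence $L/\wh L\simeq U_\dr$. In the same way, $L^\et/\wh L{}^\et\simeq (U^\et)_\dr$. The vertical functors are thus fully faithful, by Lemmas \ref{l:contractible} and \ref{l:ff}(b).

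Separating the constant, linear and higher terms gives isomorphisms of set-valued functors
$$\wh K\simeq GL_n\times \wh\BV,\qquad \wh G\simeq \wh\BA{}^n\times GL_n\times \wh\BV.$$
The subgroups $\wh K{}^\et$ and $\wh G{}^\et$ are obtained by replacing $\wh\BV$ with $\wh\BV{}^\et$. So $\wh L{}^\et\to \wh L$ is an $\CO$-equivalence, by Theorem \ref{t:formal} and Lemma \ref{l:products}. By Lemma \ref{l:ff}(a), the bottom functor is fully faithful. Hence so is the top one.
\end{proof}

\ssec{Essential surjectivity}

\sssec{}

Let $L'$ be any group-valued functor. The value of an object of $\QCoh(BL')$ at an $R$-point has the form $V\otimes R$, for a complex of vector spaces $V$. Truncations of such complexes commute with arbitrary base change. So $\QCoh(BL')$ has a t-structure whose truncations are computed pointwise, and its heart is $\Rep(L')$.

For the same reason, the limit or colimit of a sequence that stabilizes in each cohomological degree is computed pointwise. In particular, it is preserved by restriction to a subgroup.

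\sssec{End of the proof of Theorem \ref{t:derived}}

By Proposition \ref{p:square}, the functor \eqref{e:restriction} is fully faithful, so its image is closed under extensions. By Theorem \ref{t:abelian}, the image contains the heart. It therefore contains all bounded objects.

Any object $V$ can be written as
$$V\simeq \lim_{a\to-\infty}\ \colim_{b\to+\infty}\ \tau^{\geq a}\tau^{\leq b}V.$$
By full faithfulness, the sequences appearing here lift successively to $\QCoh(BL)$. They stabilize in each cohomological degree, so \eqref{e:restriction} preserves their colimits and limits. Hence $V$ is in the image.
\qed

\section{Applications} \label{s:appl}

We conclude with a non-linear consequence of Theorem \ref{t:Cauchy} and a cohomological consequence of Theorem \ref{t:derived}.

\ssec{Natural bundles have finite order}

\sssec{}

A \emph{natural bundle} assigns to each $X/S\in \Fam$ a separated $X$-scheme of finite presentation, compatibly with pullback. By Corollary \ref{c:germs}, this is the same as a separated $k$-scheme $F$ of finite type with an action of $K^\et$. The scheme $F$ need not be affine or reduced.

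\begin{thm} \label{t:bundles}
For every natural bundle there is $N$ such that $K_N^\et$ acts trivially on $F$. Thus the bundle is associated with the torsor of $N$-jets of coordinates, via an action of the algebraic group $K/K_N$ on $F$.
\end{thm}

\begin{proof}
Let $W$ be the space of global derivations of $\CO_F$. By flat base change, the $R$-linear derivations of $\CO_{F_R}$ form the module $W\otimes R$. As in Sect. \ref{sss:char zero}, differentiating the action gives a map of $\bO$-modules $\BV^\et\to \ul W$. By Theorem \ref{t:Cauchy}, there is $N\geq 1$ such that it kills all $\xi\equiv 0\bmod (t)^{N+1}$.

Take $g\in K^\et_N(R)$ and consider
$$a:F_R\times \BA^1\to F,\qquad (x,\lambda)\mapsto g_\lambda\cdot x.$$
As before, $a(x,\lambda+\epsilon)=a(x,\lambda)$. For an affine open $F'\subset F$, the expansion of $a$ along $\lambda=0$ is a homomorphism $\CO(F')\to \CO(F'_R)[\![\lambda]\!]$. Its values have derivative zero, so they are constant in $\lambda$.

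Thus $a$ agrees with the projection to $F$ modulo every power of $\lambda$. Since $F$ is separated, the equalizer of the two maps is a closed subscheme. Its ideal lies in $\bigcap_m(\lambda^m)=0$. Setting $\lambda=1$ shows that $g$ acts trivially.
\end{proof}

\ssec{Universal de Rham classes}

\sssec{}

The endomorphisms of the unit object of $\Univ^{\on{D}}$ form the complex
$$\Gamma(\CM^\nabla,k)=\lim_{(X/S)\in \Fam^{\on{op}}}\Gamma((X/S)_\dr,k).$$
Its cohomology consists of the relative de Rham classes defined coherently on all smooth families.

Let $W_n$ be the Lie algebra of formal vector fields. By the theorem of Gelfand and Fuks \cite{GF}, \cite[Ch. 2, Sect. 2]{Fu}, its continuous relative cohomology is
$$H^*(W_n,\mathfrak{gl}_n)\simeq k[c_1,\dots,c_n]/(\text{elements of degree}>2n),\qquad \deg c_i=2i.$$
The following is an algebraic analogue of Haefliger's description of the differentiable cohomology of the groupoid of germs of diffeomorphisms \cite{Ha}. No continuity with respect to jets is assumed.

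\begin{cor} \label{c:classes}
The cohomology of $\Gamma(\CM^\nabla,k)$ is isomorphic to $H^*(W_n,\mathfrak{gl}_n)$. In particular, it is finite-dimensional and vanishes in odd degrees.
\end{cor}

\begin{proof}
By Corollary \ref{c:germs} and Proposition \ref{p:square}, we have $\Gamma(\CM^\nabla,k)\simeq \Gamma(B\wh G,k)$. What remains is the usual comparison of a formal group with its Lie algebra.

The quotient $Z=\wh G/GL_n$ is the completion at the origin of the pro-vector space $\mathfrak z=W_n/\mathfrak{gl}_n$. The \v{C}ech nerve of $BGL_n\to B\wh G$ has terms $GL_n\backslash Z^q$. Since $GL_n$ is linearly reductive, $\Gamma(B\wh G,k)$ is computed by the cosimplicial algebra
$$[q]\mapsto \prod_{d\geq 0}\Sym^d\big((\mathfrak z^*)^{\oplus q}\big)^{GL_n},$$
where $\mathfrak z^*$ is the continuous dual.

The filtration by $d$ is complete. Its associated graded is the invariant part of the cobar complex of the additive group $\mathfrak z$. The $d$-th graded piece therefore has cohomology $(\Lambda^d\mathfrak z^*)^{GL_n}$, placed in degree $d$. The first differential of the spectral sequence is the Chevalley--Eilenberg differential, and there is no room for further ones.
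\end{proof}

\end{document}
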